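\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zph}{\mathcal Z^{\mathrm{ph}}}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\vect}{\mathrm{vect}}
\newcommand{\Badm}{\widehat{\operatorname{Bord}}{}^{\mathrm{adm}}_3}
\newcommand{\Bstr}{\widehat{\operatorname{Bord}}{}^{\mathrm{str}}_3}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
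\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{construction}[definition]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Domain walls and line defects\\ in non-semisimple Reshetikhin-Turaev TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a 3-dimensional defect TQFT whose 3-strata may be labelled by arbitrary modular tensor categories, semisimple or not, over an algebraically closed field of any characteristic. Without defects it is the TQFT of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel. Every Lagrangian symmetric Frobenius algebra in $\D\boxtimes\D'^{\,\rev}$ is realised by a domain wall between $\D$ and $\D'$, and any cyclic list of such walls can be joined along a non-zero line defect. The defect TQFTs of Carqueville, Runkel and Schaumann are recovered by restriction.
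\end{abstract}

\tableofcontents

\section{Introduction}

A 3-dimensional defect TQFT is a symmetric monoidal functor on stratified bordisms whose $j$-strata carry labels from a set $D_j$ \cite{CMS,CRS1}. Carqueville, Runkel and Schaumann obtained such a functor from every semisimple modular tensor category $\C$ in characteristic zero \cite[Thm.\,5.8]{CRS2}. In their theory $D_3=\{\C\}$, and they ask for an extension in which $D_3$ consists of all modular tensor categories \cite[Rem.\,1.2]{CRS2}. For semisimple categories, domain walls inside a Witt class were constructed by Koppen, Mulevi\v{c}ius, Runkel and Schweigert \cite{KMRS}; see also \cite{CM}.

Here we construct such an extension without assuming semisimplicity. Throughout, $\Bbbk$ is an algebraically closed field. A \textsl{modular tensor category} is a finite ribbon category over $\Bbbk$ whose transparent objects are direct sums of $\one$. Such a category $\D$ gives a TQFT $V_\D$ on admissible bordisms \cite{DGGPR}. We impose the same admissibility condition on each 3-stratum: if it does not meet the incoming boundary, it must contain a projectively coloured ribbon. For semisimple labels this is no restriction.

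\medskip

The labels are built inside an ambient modular tensor category $\C$, which is enlarged as needed.
\begin{itemize}
\item[$D_3$:] A category $\D$ appears as a \textsl{phase} of $\C$. This is a factorisation $\C\simeq\D\boxtimes\E$ together with a Lagrangian algebra $L\in\E$. Our Lagrangian algebras are symmetric Frobenius by definition.
\item[$D_2$:] A \textsl{wall} between two phases is an exact symmetric Frobenius algebra in $\C$ which receives central algebra maps from the two Lagrangian algebras. It need not be separable.
\item[$D_1$:] A line at which several walls meet is labelled by a cyclic multi-module which is \textsl{balanced}: the Lagrangian algebra between two adjacent walls acts in the same way through both.
\end{itemize}

The functor is built in three steps. First we evaluate a bordism as if all its 3-strata were labelled $\C$. Then we show that the unwanted factor $\E$ in each 3-stratum splits off as the theory $V_\E$ with boundary condition $L$, and we divide by it. Finally we show that the quotient does not change when $\C$ is enlarged. The result is as follows (Theorem~\ref{thm:main} and Lemmas~\ref{lem:wallsphere} and~\ref{lem:linesphere}).

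\begin{theorem}\label{thm:intro}
Let $\mathfrak M$ be a set of representatives of all ribbon equivalence classes of modular tensor categories over $\Bbbk$. There are defect data $\DD$ with $D_3=\mathfrak M$ and a symmetric monoidal functor
\[
\Z\colon\Badm(\DD)\longrightarrow\vect
\]
to finite-dimensional vector spaces, which respects the skein relations in every 3-stratum and has the following properties.
\begin{enumerate}
\item On $\D$-labelled bordisms without 1- and 2-strata, $\Z$ is isomorphic to $V_\D$, for a suitable choice of the square root on which $V_\D$ depends.
\item For every semisimple $\D$ in characteristic zero, $\Z$ restricts to the defect TQFT of \cite[Thm.\,5.8]{CRS2}.
\item Every Lagrangian algebra $\Lambda\in\D\boxtimes\D'^{\,\rev}$ gives a wall between $\D$ and $\D'$. For projective $X\in\D$ and $Y\in\D'$, the sphere with this wall as equator, and with $X,Y$ entering through the two hemispheres, has state space $\Hom(X\boxtimes Y,\Lambda)$. Placing two states side by side on the wall gives the product of $\Lambda$.
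\item Every cyclic list of non-zero walls with matching bulk labels can be joined along a line defect on which $\Z$ does not vanish.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The closest earlier work is \cite{KMRS}. The idea of an ambient category and the algebraic form of our labels come from there. In \cite{KMRS} the 3-strata are filled with foams of $\Delta$-separable algebras. We cannot assume separability, and the division in the second step replaces these foams.
\item In the non-semisimple setting, Hofer and Runkel \cite{HR} take an extension of $V_\C$ by surface defects as the input for a construction of conformal field theories. Kinnear and Runkel \cite{KiR} define defect skein modules. Runkel and Wang \cite{RW} construct a TQFT with free boundaries from a spherical finite tensor category. In Theorem~\ref{thm:intro}, free boundaries are the walls with $\D'=\vect$.
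\item The first step adapts the networks of \cite{CRS2}. The new plugs in their faces come from a version of Higman's criterion \cite{Hi}. The way we exchange plugs follows the treatment of chromatic maps in \cite{CGPV}, and we use the admissible skein relations of \cite{CGP}. Handlebody networks of commutative Frobenius algebras, as in Section~\ref{sec:free}, correspond to the correlators of \cite{FS}. For modular invariance of Lagrangian algebras in the semisimple case see \cite{KoR}.
\item For semisimple categories, the analysis of \cite{FSV} shows that Witt equivalence is the condition for a wall to exist. We prove existence statements only, and do not classify all defect TQFTs extending the $V_\D$. As in \cite{CRS2}, our bordisms have no 0-strata.
\end{enumerate}
\end{remark}

Section~\ref{sec:alg} contains the algebra. Section~\ref{sec:bord} introduces the bordism categories, and Section~\ref{sec:V} lists the properties of $V_\C$ that we use. Sections~\ref{sec:free} and~\ref{sec:single} construct the denominator and the numerator of the quotient. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:walls}.

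\section{Walls and balanced multi-modules}\label{sec:alg}

In this section we define the labels of our theory and show that there are enough of them.

\medskip

Let $\C$ be a modular tensor category. In the diagram for the braiding $c_{X,Y}$ the $X$-strand passes in front. The category $\C$ is unimodular, and $\C\boxtimes\C^\rev$ is equivalent to its Drinfeld centre \cite{Sh2}. We fix a projective presentation
\[
Q'\xrightarrow{\;d\;}Q\xrightarrow{\;q\;}\one\longrightarrow0
\]
in which $Q=Q_\C$ is the projective cover of $\one$. Unimodularity means $Q^*\cong Q$. Hence $\dim\Hom(P,\one)=\dim\Hom(\one,P)$ for projective $P$.

An algebra $A\in\C$ is \textsl{exact} if $M\otimes P$ is a projective module for every left module $M$ and every projective $P\in\C$. We regard $X\otimes A\otimes Y$ as an $A$-$A$-bimodule, with the acting strands passing behind $X$ and in front of $Y$. This defines a functor $\alpha$ from $\C\boxtimes\C^\rev$ to bimodules. We need two facts.
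\begin{itemize}
\item[(E1)] An algebra is exact iff it is a finite product of simple algebras \cite{CSZ}.
\item[(E2)] For simple $A$ the bimodules form a finite tensor category. If $X$ and $Y$ are projective, then $X\otimes A\otimes Y$ is a projective and injective bimodule. Every bimodule is a quotient of one of this form.
\end{itemize}
Indeed, $\alpha$ is the forgetful functor from the Drinfeld centre of the category of bimodules. It is a surjective tensor functor, and such functors preserve projectives \cite{EO}.

A morphism $f\colon X\otimes Y\to A$ is \textsl{central} if
\[
\mu\circ(f\otimes1_A)\circ(1_X\otimes c_{A,Y})=\mu\circ(1_A\otimes f)\circ(c_{X,A}\otimes1_Y)\,.
\]
Sending $f$ to this common value identifies central morphisms with bimodule maps $X\otimes A\otimes Y\to A$. We say \textsl{front central} if $Y=\one$, and \textsl{back central} if $X=\one$.

For a Frobenius algebra $(A,\mu,\eta,\Delta,\eps)$ write $\mu^{(n)}$ for the $n$-fold product. For $z\colon X\otimes Y\to A$ set
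\[
\tau(z):=\mu^{(3)}\circ(1_A\otimes z\otimes1_A)\circ(c_{X,A}\otimes c_{A,Y})\circ(1_X\otimes\Delta\eta\otimes1_Y)\,.
\]
In a diagram, $z$ is attached to the inside of an $A$-loop in the paper plane. The $X$-ribbon reaches it from the front and the $Y$-ribbon from behind.

\begin{lemma}\label{lem:plug}
Let $A$ be an exact Frobenius algebra and let $X,Y$ be projective. Then the image of $\tau$ is the space of central morphisms $X\otimes Y\to A$. In particular $A$ has a \textsl{plug}, by which we mean a morphism $z\colon Q\otimes Q\to A$ with
\begin{equation}\label{eq:plug}
\tau(z)=\eta\circ(q\otimes q)\,.
\end{equation}
\end{lemma}

\begin{proof}
Via $c_{X,A}\otimes c_{A,Y}$, the bimodule $X\otimes A\otimes A\otimes Y$ is free on $X\otimes Y$. So its bimodule maps to $A$ correspond to arbitrary morphisms $z$, and $\tau$ is restriction along the bimodule monomorphism $1_X\otimes\Delta\otimes1_Y$. By (E1) and (E2) the source of this monomorphism is injective, so it splits.
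\end{proof}

A module $(M,\rho)$ over a commutative algebra is \textsl{local} if $\rho$ is unchanged by precomposition with the double braiding.

\begin{definition}
A \textsl{Lagrangian algebra} is a non-zero commutative symmetric Frobenius algebra $L$ in a modular tensor category such that every local module is a direct sum of copies of $L$.
\end{definition}

For a commutative Frobenius algebra, symmetry is equivalent to $\theta_L=\id$. Submodules of $L$ are local, so $L$ is simple as a module and as an algebra. Thus $L$ is exact, and $\Hom(\one,L)$ and $\Hom(L,\one)$ are 1-dimensional.

\begin{example}\label{ex:lag}
\begin{enumerate}
\item The end $L_\D=\int_XX^*\boxtimes X\in\D^\rev\boxtimes\D$ is Lagrangian. It is an indecomposable exact commutative algebra, and it is Frobenius because $\D$ is unimodular \cite{Sh1}. Its twist is trivial by dinaturality. By \cite{SY1} its local modules form a finite tensor category of Frobenius-Perron dimension $\mathrm{FPdim}(\D)^2/\mathrm{FPdim}(L_\D)^2=1$.
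\item If $L\in\E$ and $L'\in\E'$ are Lagrangian, so is $L\boxtimes L'$. To see this, write the linear category $\E$ as modules over a finite-dimensional algebra $B$. Objects of $\E\boxtimes\E'$ are then $B$-modules in $\E'$. Hence $X\mapsto X\boxtimes L'$ is an equivalence from $\E$ to local $\one\boxtimes L'$-modules. It matches local $L$-modules with local $L\boxtimes L'$-modules.
\end{enumerate}
\end{example}

Let $U\colon\C\boxtimes\C^\rev\to\C$ be the forgetful functor of the centre. For a bimodule $B$, call $f\colon U(Z)\to B$ central if the right action of $A$ on $f$ equals the left action precomposed with the half-braiding of $Z$. These morphisms correspond to bimodule maps $\alpha(Z)\to B$. So they are represented by an object $\Cen(B)$ with a universal central morphism $e_B\colon U\Cen(B)\to B$. By (E2), $\Cen(B)\neq0$ if $A$ is simple and $B\neq0$.

The next lemma is a form of the correspondence between Lagrangian algebras and exact module categories of Shimizu and Yadav \cite{SY2}.

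\begin{lemma}\label{lem:centre}
Let $\Lambda\in\C\boxtimes\C^\rev$ be Lagrangian and let $\pi\colon U(\Lambda)\to A$ be a simple quotient algebra. Then $A$ admits a symmetric Frobenius structure, and $\pi$ induces an isomorphism $\Lambda\cong\Cen(A)$.
\end{lemma}

\begin{proof}
The algebra $U(\Lambda)$ is symmetric Frobenius, so $A^*$ is a sub-bimodule of $U(\Lambda)^*\cong U(\Lambda)$. Let $B$ be $A$ or $A^*$. Since $\Lambda$ is commutative, its half-braiding exchanges its left and right actions on $U(\Lambda)$. By naturality the same holds on the subquotient $B$. In particular $\pi$ is central.

Letting $\pi$ act on $e_B$ from the left gives a central morphism, and hence a $\Lambda$-module structure on $\Cen(B)$. This module is local. Indeed, one braiding turns the left action into the right action because $e_B$ is central, and the other turns it back by the previous paragraph. Therefore $\Cen(B)\cong\Lambda^{\oplus m}$, where $m\geqslant1$ and
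\[
m=\dim\Hom(\one,\Cen(B))=\dim\Hom_{A|A}(A,B)\,.
\]
For $B=A$ we have $m=1$, so the non-zero module map $\Lambda\to\Cen(A)$ is an isomorphism. For $B=A^*$ we obtain a non-zero bimodule map $A\to A^*$. It is injective by simplicity, and bijective by comparing lengths. Such an isomorphism is a symmetric Frobenius structure.
\end{proof}

\begin{definition}
A \textsl{phase} of $\C$ consists of modular tensor categories $\D,\E$, a ribbon equivalence $\C\simeq\D\boxtimes\E$ and a Lagrangian algebra $L\in\E$. A \textsl{wall} with front phase $(\D,\E,L)$ and back phase $(\D',\E',L')$ is an exact symmetric Frobenius algebra $A\in\C$ with a front central algebra map $\iota\colon L\to A$ and a back central algebra map $\iota'\colon L'\to A$.
\end{definition}

We recall the line labels of \cite[Defs.\,2.12 and 5.1]{CRS2}, which make sense in any ribbon category. A \textsl{multi-module} for $((A_1,\eps_1),\dots,(A_n,\eps_n))$ is a module $M$ over $A_1^{\eps_1}\otimes\dots\otimes A_n^{\eps_n}$, where $A^+=A$ and $A^-=A^{\mathrm{op}}$. Picture $n$ half-planes, the \textsl{sheets}, which meet along an $M$-ribbon and are separated by $n$ \textsl{wedges}. An $A_i$-ribbon in the $i$-th sheet can end on $M$, and ends from different sheets can slide past each other.

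Let $k$ be the minimal period of the list. Moving $k$ sheets around the ribbon is an autoequivalence $M\mapsto M^{\mathrm{tw}_k}$, which generates an action of the cyclic group of order $n/k$. A \textsl{cyclic structure} is an equivariant structure for this action, that is, an isomorphism $\varphi\colon M^{\mathrm{tw}_k}\to M$ with $\varphi^{n/k}=\theta_M^{-1}$.

Suppose now that the $A_i$ are walls, and that the two sides facing each wedge carry the same phase. The period is then that of the list of signed walls. For a wedge $w$ and $X\in\C$, let $X\triangleright_wM$ be the multi-module obtained by running an $X$-ribbon parallel to $M$ inside $w$. If $w$ has phase $(\D,\E,L)$, an $L$-ribbon in $w$ can enter either adjacent sheet through $\iota$ or $\iota'$ and then act on $M$. By centrality this gives two multi-module maps
\[
\lambda_w,\lambda_w'\colon L\triangleright_wM\longrightarrow M\,.
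\]

\begin{definition}
$M$ is \textsl{balanced} if $\lambda_w=\lambda'_w$ for every wedge $w$.
\end{definition}

\begin{lemma}\label{lem:lines}
Every such list of non-zero walls has a non-zero balanced cyclic multi-module.
\end{lemma}

\begin{proof}
Let $M\neq0$ be a multi-module and $w$ a wedge. The cokernel $M_w$ of $\lambda_w-\lambda_w'$ is balanced at $w$. Both $M\mapsto M_w$ and $M\mapsto X\triangleright_wM$ preserve balance at the other wedges. We claim that $(X\triangleright_wM)_w\neq0$ for some $X\in\E$.

The maps $\lambda_w,\lambda'_w$ make $M$ an $L$-$L$-bimodule, which we draw with $w$ in front. After applying a faithful exact functor $\D\to\vect$, we may regard it as a non-zero bimodule in $\E$. By (E2) its dual bimodule is a quotient of some $X\otimes L\otimes Y$. This gives a non-zero bimodule map $X\otimes M\otimes Y\to L$, and hence a non-zero bimodule map $X\otimes M\to L\otimes Y^*$. On the target the two actions from the front agree, because $L$ is commutative. So this map factors through $(X\triangleright_wM)_w$, which proves the claim.

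Starting from a free multi-module and treating the wedges in turn, we reach a balanced $M\neq0$. The induced equivariant object $\bigoplus_{j=0}^{n/k-1}M^{\mathrm{tw}_{jk}}$ is balanced and cyclic.
\end{proof}

\section{Admissible bordisms with defects}\label{sec:bord}

In this section we introduce two bordism categories and show that it suffices to work with the smaller one.

\medskip

We use defect data $\DD$ and decorated stratified bordisms as in \cite[Sect.\,3]{CRS2}. In addition, each $a\in D_3$ comes with a modular tensor category $\D_a$, and $a$-labelled 3-strata may contain $\D_a$-coloured ribbon graphs. These end at marked points in the \textsl{regions}, that is, the 2-strata of the boundary surfaces. Every 1-stratum of a bordism has at least one adjacent sheet. The lines without sheets in \cite{CRS2} have trivial twist, and we treat them as ribbons.

To absorb the anomaly, surfaces carry Lagrangian subspaces and bordisms carry integer weights, as in \cite[Sect.\,4]{CRS2}. The set $D_3$ falls into classes connected by elements of $D_2$, and a connected manifold involves only one class. We record subspaces and weights for each class separately.

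\begin{definition}
The category $\Badm(\DD)$ has all decorated surfaces as objects. Its morphisms are the \textsl{admissible} bordisms, in which every 3-stratum disjoint from the incoming boundary contains a projective edge. The subcategory $\Bstr(\DD)$ of \textsl{strict} surfaces and bordisms requires a projective marked point in every region and a projective edge in every 3-stratum.
\end{definition}

All objects of $\Bstr(\DD)$ have duals. A \textsl{skein relation} is a linear relation from the graphical calculus of $\D_a$, applied in a ball inside a 3-stratum which has a projective edge not contained in that ball. A functor is \textsl{local} if it respects skein relations. If $\D_a$ is semisimple, then $\one$ is projective. For a local functor we can then meet the above conditions by adding $\one$-coloured edges, in any position.

A \textsl{finger} is a $Q$-coloured edge which ends on a coupon $q$. For projective $P$ the morphism $1_P\otimes q$ has a section. So a skein relation lets us \textsl{grow} a finger from any projective edge, and we can drag its tip anywhere in the 3-stratum.

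\begin{lemma}\label{lem:extend}
A local symmetric monoidal functor $\Z\colon\Bstr(\DD)\to\vect$ extends to a local symmetric monoidal functor $\widetilde\Z\colon\Badm(\DD)\to\vect$.
\end{lemma}

\begin{proof}
Let $\Sigma_Q$ be $\Sigma$ with one extra $Q$-labelled point in each region $r$. Write $q\colon\Sigma_Q\to\Sigma$ for the cylinder with coupons $q$ at all these points, and $d_r$ for the cylinder into $\Sigma_Q$ with a coupon $d$ in the region $r$. Set
\begin{equation}\label{eq:coker}
\widetilde\Z(\Sigma):=\Z(\Sigma_Q)\Big/\sum_r\im\Z(d_r)\,,
\end{equation}
with projection $p$.

Let $B\colon\Sigma_0\to\Sigma$ be admissible with $\Sigma_0$ strict. Drag a finger, existing or newly grown, to each extra point. This presents $B$ as $q\circ B'$ with $B'$ strict, and we put $\langle B\rangle:=p\,\Z(B')$. This is independent of the fingers. To see it, compare two choices with a third, newly grown one, changing one region at a time. Dragging both competing fingers to the boundary shows that the difference factors through $1_Q\otimes q-q\otimes1_Q\colon Q\otimes Q\to Q$. This morphism is killed by $q$, so it factors through $d$.

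It follows that $\langle-\rangle$ is local and that $\langle B\circ B_0\rangle=\langle B\rangle\Z(B_0)$ for strict $B_0$. For admissible $N$ define $\widetilde\Z(N)\,p:=\langle N\circ q\rangle$, which is possible because $q\circ d=0$. Then $\widetilde\Z(N)\langle B\rangle=\langle N\circ q\circ B'\rangle=\langle N\circ B\rangle$ and $\langle q\rangle=p$. So $\widetilde\Z$ is a functor, and it is local and symmetric monoidal by construction. For strict $\Sigma$, the maps $\langle\id_\Sigma\rangle$ and $\Z(q)$ induce mutually inverse natural isomorphisms between $\Z(\Sigma)$ and $\widetilde\Z(\Sigma)$.
\end{proof}

\section{Non-semisimple Reshetikhin-Turaev TQFT}\label{sec:V}

In this section we state what we need about the TQFT without defects. Properties (V1)--(V3) are from \cite[Thm.\,1.1 and Sect.\,4]{DGGPR}; see also \cite[Sect.\,2.3]{DGGPR2}.

\begin{itemize}
\item[(V1)] $V_\C$ is a local symmetric monoidal functor on admissible unstratified bordisms with $\C$-coloured ribbon graphs. It depends on a square root $\delta_\C$ of the ratio of the two Gauss sums of $\C$. A weight $m$ contributes the factor $\delta_\C^m$, and weights add under gluing up to a Maslov index. If $\delta_\C=1$, weights and Lagrangian subspaces can be dropped. For semisimple $\C$ one obtains the Reshetikhin-Turaev TQFT.
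\item[(V2)] If $N$ is any connected 3-manifold with boundary $\Sigma$, then $V_\C(\Sigma)$ is spanned by the ribbon graphs in $N$ which have a projective edge.
\item[(V3)] Let $\mathbb L=\int^XX^*\otimes X$. For a connected surface of genus $g$ with positive points labelled $X_1,\dots,X_n$,
\[
V_\C(\Sigma)\cong\Hom(\mathbb L^{\otimes g}\otimes X_1\otimes\dots\otimes X_n,\one)^*\,,
\]
naturally in the $X_i$. In particular $V_\C(\Sigma)$ is right exact in each label. Balls with one coupon identify $V_\C(S^2;X)^*$ with $\Hom(X,\one)$. For projective $X$ they identify $V_\C(S^2;X)$ with $\Hom(\one,X)$.
\end{itemize}

We also need Deligne products. Let $T$ be a $\D$-coloured and $T'$ an $\E$-coloured graph in a connected manifold, each with a projective edge. The two are transparent to each other in $\D\boxtimes\E$, so we can superpose them. Fusing a projective edge of each along a short interval creates a projective edge for $\D\boxtimes\E$. We call the result $T\boxtimes T'$. Any two such fusions can be made at the same time, so their position is irrelevant up to skein relations.

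\begin{itemize}
\item[(V4)] Take $\delta_{\D\boxtimes\E}=\delta_\D\delta_\E$. On strict surfaces with labels of the form $X\boxtimes X'$ there is a unique isomorphism $V_{\D\boxtimes\E}(\Sigma)\cong V_\D(\Sigma)\otimes V_\E(\Sigma)$ under which $V_{\D\boxtimes\E}(N,T\boxtimes T')=V_\D(N,T)\otimes V_\E(N,T')$.
\end{itemize}
For closed $N$ this follows from the surgery formula, since the integral and the modified trace of $\D\boxtimes\E$ are products. By (V2), choose graphs in a connected $N$ with boundary $\Sigma$ which give bases of $V_\D(\Sigma)$ and $V_\E(\Sigma)$, and graphs in the reverse of $N$ which give the dual bases. Their superpositions are dual families for $V_{\D\boxtimes\E}(\Sigma)$. They are bases, because the dimensions agree by (V3). Matrix elements in these bases are closed invariants, which proves (V4).

\section{Free boundaries}\label{sec:free}

In this section we show that a Lagrangian algebra $L\in\E$ defines a boundary condition for $V:=V_\E$. We characterise it by a universal property, which will allow us to divide by it.

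\medskip

Let $S=F\cup R$ be a closed surface, cut along circles into two compact subsurfaces, with all marked points in $R$. For a finite set $\ell\subset F$ of further framed points labelled $L$, called \textsl{legs}, write $V(S,\ell)$ for the state space. Define
\[
K(S,F):=\bigoplus_\ell V(S,\ell)\Big/\big(v-V(\gamma)v\big)\,.
\]
Here $\gamma$ runs over the cylinders which move the legs by a framed braid in $F$, merge two neighbouring legs by $\mu$, or create a leg by $\eta$. Let $\widehat R$ and $\widehat F$ be obtained by capping each boundary circle with a disc which contains one $L$-labelled point.

A \textsl{cut system} consists of $g$ disjoint curves in $F$ with connected complement on each genus-$g$ component of $\widehat F$. It determines handlebodies $H$ with $\partial H=\widehat F$. In each of them place an $L$-coloured graph with one vertex. It has one loop through each meridian disc, and one radial edge to each leg and each cap. We identify $L^*$ with $L$ and colour an $n$-valent vertex by $\eps\circ\mu^{(n)}$. Gluing $H$ to $S\times[0,1]$ along $F\times\{1\}$ gives an admissible bordism $(S,\ell)\to\widehat R$.

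The vertex is invariant under framed braids, because $L$ is commutative with trivial twist. By the Frobenius property, the end of an edge can slide along a loop through its meridian disc. So these bordisms induce a map
\[
y\colon K(S,F)\longrightarrow V(\widehat R)\,,
\]
which depends only on the isotopy class of the cut system in $\widehat F$. For the moment we choose Lagrangian subspaces and weights arbitrarily, which affects $y$ only by a non-zero factor.

\begin{proposition}\label{prop:free}
\begin{enumerate}
\item The map $y$ is an isomorphism.
\item We have $\delta_\E=\pm1$. For the choice $\delta_\E=1$, the map $y$ is independent of the cut system.
\end{enumerate}
\end{proposition}

The proof treats one curve at a time. For a simple closed curve $c$ in the interior of $F$, let $S_c\supset F_c$ be obtained by cutting along $c$ and gluing in two discs, with centres $x_\pm$.

\begin{lemma}\label{lem:compress}
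\begin{enumerate}
\item $K(S,F)$ is a quotient of $K(S_c,F_c)$.
\item Attach a 2-handle along $c$, and join a leg $x$ near $c$ to $x_\pm$ by a trivalent $L$-vertex on the cocore. The resulting map $V(S,\ell\cup\{x\})\to V(S_c,\ell\cup\{x_\pm\})$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projective cover of $L$ in the category of all $L$-modules. It is projective in $\E$. Since $L$ is Frobenius, $\Hom_L(M,L)\cong\Hom(M,\one)$ for every module $M$. With unimodularity this shows that
\begin{equation}\label{eq:Pi}
\Hom(\Pi,\one)\,,\quad\Hom(\Pi^*,\one)\,,\quad\Hom_L(\Pi^*,L)\quad\text{are 1-dimensional.}
\end{equation}
For an $L$-module $M$, label $x_\pm$ by $M$ and $M^*$. Attach a 1-handle at these points, with $M$ along its core. Join the core to a new leg on the tube by an $L$-edge which acts on $M$. This defines maps
\[
h_M\colon V(S_c,\ell;M,M^*)\longrightarrow K(S,F)\,.
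\]
Any further $L$-ribbon acting on the core can be slid onto this $L$-edge. In $K(S,F)$ it can then be detached as a separate leg.

(i) Apply (V2) to a manifold in which $c$ bounds a disc. Push a projective edge through the disc and fuse all strands which meet it. This shows that $V(S,\ell)$ is spanned by the images of plain 1-handles with projective cores $X$. After creating a leg, such a handle factors through $h_{X\otimes L}$. Decomposing $X\otimes L$, we find that the images of the $h_M$ for indecomposable projective modules $M$ span $K(S,F)$.

Let $M^\loc$ be the largest local quotient of $M$. Writing $\rho$ for the action, it is the cokernel of
\[
\rho\circ\big((\rho-\rho\circ c_{L,M}\circ c_{M,L})\otimes1_L\big)\colon M\otimes L\otimes L\longrightarrow M\,.
\]
The map $h_M$ kills the image of this morphism. Indeed, detach both $L$-ribbons as legs. The two terms then differ by moving one leg once around the tube. The same holds at the other end of the core. By (V3), $h_M$ factors through $V(S_c,\ell;M^\loc,(M^*)^\loc)$.

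Now $M^\loc$ is a sum of $\dim\Hom_L(M,L)$ copies of $L$. So among the indecomposable projectives only $\Pi$ contributes, and $\Pi^\loc\cong L\cong(\Pi^*)^\loc$ by \eqref{eq:Pi}. We obtain jointly surjective maps $\bar h\colon V(S_c,\ell;L,L)\to K(S,F)$.

By the detaching rule, $\bar h$ is unchanged when a leg is merged into $x_\pm$. Hence the maps $V(S_c,\ell)\to K(S,F)$ which insert units at $x_\pm$ and apply $\bar h$ are still jointly surjective. They respect all relations supported away from the two discs. These relations suffice to present $K(S_c,F_c)$, since generic paths of legs miss $x_\pm$ and can be pushed off the discs.

(ii) Precompose with the 1-handle which defines $h_\Pi$. Together the two handles form a copy of $S^2\times[0,1]$. Use the module axiom to replace the trivalent vertex by two edges acting on $\Pi$, one going to each of $x_\pm$. Then the middle sphere meets only the $\Pi$-edge.

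A neighbourhood of this sphere is the coevaluation of $V(S^2;\Pi)$, which is 1-dimensional by \eqref{eq:Pi}. So we may replace it by two balls with non-zero coupons $\Pi\to\one$ and $\Pi^*\to\one$. What remains is the cylinder over $S_c$ with the corresponding non-zero module maps $\Pi\to L$ and $\Pi^*\to L$ as coupons. These are epimorphisms because $L$ is simple, and (V3) gives surjectivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
(i) Compress along the cut system, and along a parallel copy of each component of $\partial F$. This turns $S$ into $\widehat R$ and a number of spheres, and $F$ into the caps and these spheres. In each cap or sphere all legs can be merged into one, and $V(S^2;L)$ is 1-dimensional. By Lemma~\ref{lem:compress}(i), $\dim K(S,F)\leqslant\dim V(\widehat R)$.

On a suitable summand $V(S,\ell)$, the map $y$ is a composite of maps from Lemma~\ref{lem:compress}(ii), followed by balls with coupons $\eps\circ\mu^{(n)}$ which fill the spheres. The latter are non-zero functionals by (V3). Hence $y$ is surjective, and so bijective.

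(ii) First let $S=F$ be a torus with Lagrangian subspace $\lambda$. By (i) the space $K(S,F)$ is 1-dimensional. For each slope $a$, the solid torus of weight zero with meridian $a$ defines a non-zero functional $\omega_a^\lambda$ on it.

If the slopes $a,b$ intersect once, write $\omega_b^a=r\,\omega_a^a$. The mapping class group is transitive on such ordered pairs, so $r$ does not depend on the pair. Changing the Lagrangian subspace gives
\[
\omega_b^\lambda=r\,\delta_\E^{\,m(\lambda,a,b)}\,\omega_a^\lambda\,,
\]
where $m$ is the Maslov index, up to a global sign. It is antisymmetric, and equals $\pm1$ on three distinct lines. Exchanging $a$ and $b$ gives $r^2=1$. Going around three slopes which pairwise intersect once, with $\lambda$ one of them, gives $r^3\delta_\E^{\pm1}=1$. Thus $\delta_\E=r=\pm1$. We may therefore choose the square root $\delta_\E=1$, and for that choice $r=1$.

For general $F$, any two cut systems are connected by moves which replace one curve $a$ by a curve $b$ meeting $a$ once and missing the others \cite{HT}. A neighbourhood of $a\cup b$ is a one-holed torus, which we may take to contain no legs or caps. Its boundary bounds a disc in both handlebodies. After splitting the vertex in two, this disc meets the $L$-graph once. The two bordisms then differ only in the solid tori $\omega_a$ and $\omega_b$, which have the same value.
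\end{proof}

From now on we take $\delta_\E=1$ whenever $\E$ comes with a Lagrangian algebra.

\section{Line and surface defects in one phase}\label{sec:single}

In this section we construct an auxiliary functor $\Z^\C$ on strict bordisms. All 3-strata are labelled by $\C$, the 2-strata by exact symmetric Frobenius algebras, and the 1-strata by cyclic multi-modules. We also allow ribbons to end on an $A$-labelled 2-stratum at a \textsl{foot}. This is a coupon labelled by a central morphism $X\otimes Y\to A$, with $X$ arriving from the front and $Y$ from behind.

\medskip

We equip each surface $\Sigma$ with a base point on every 1-stratum, and with a distinguished projective marked point in every region. At every 0-stratum we choose a wedge at which the list of sheets can start; this is a $*$-decoration in the sense of \cite[Def.\,5.4]{CRS2}. Forgetting these choices is an equivalence of symmetric monoidal categories.

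The base points cut the 1-strata of $\Sigma$ into intervals, called \textsl{gaps}. Let $\Sigma^\circ$ be the unstratified surface with additional marked points at the base points and 0-strata, labelled by the respective algebras and multi-modules.

Regard a 2-stratum of a bordism as the interior of a compact surface, whose boundary maps to 1-strata and to the boundary of the bordism. A \textsl{network} is a graph in this surface with the following properties. It contains the feet as vertices. It meets the boundary in univalent vertices, namely in all base points and in some points on 1-strata. Together with the boundary it is the 1-skeleton of a cell decomposition in which each face is adjacent to at most one gap. Faces adjacent to no gap are \textsl{inner}.

\begin{construction}\label{con:W}
Let $N\colon\Sigma_1\to\Sigma_2$ be a strict bordism.
\begin{enumerate}
\item Choose a network in each 2-stratum. Thicken it inside the stratum, colour its edges by $A\cong A^*$, and colour its $n$-valent interior vertices by $\eps\circ\mu^{(n)}$. Attach the output of a foot at any corner of its vertex. By centrality the corner is irrelevant.
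\item Replace each 1-stratum by an $M$-ribbon pointing into a wedge at which the list can start. Attach the networks by the actions, as in \cite[Constr.\,5.5]{CRS2}. To match the wedges at the two ends of an interval, or around a circle, insert \textsl{switches}. A switch is a rotation of the ribbon past $k$ sheets followed by $\varphi$.
\item Attach a plug to the boundary of each inner face. Drag a finger, existing or newly grown, to the face from each side. Remove the two coupons $q$ and feed the $Q$-edges into the plug.
\item Apply $V_\C$ to obtain $W(N)\colon V_\C(\Sigma_1^\circ)\to V_\C(\Sigma_2^\circ)$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:W}
$W(N)$ is independent of all choices in Construction~\ref{con:W}, and respects skein relations.
\end{lemma}

\begin{proof}
Switches commute with the actions because $\varphi$ is a multi-module map, and $n/k$ consecutive switches cancel because $\varphi^{n/k}=\theta_M^{-1}$. So the choices in (ii) are irrelevant, as in \cite[Sect.\,5]{CRS2}.

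The end of an $A$-ribbon in a face can slide along the boundary of that face, except along a gap. At vertices this is the symmetric Frobenius property, and at feet it is centrality. Along 1-strata it follows from the multi-module axioms. In particular the point at which a plug is attached is irrelevant. We deduce:
\begin{itemize}
\item[($\#$)] Suppose that a new edge $e$ cuts a face of a network in two, and that one part $f$ is inner. Erasing $e$ and replacing the plug in $f$ by $q\otimes q$ does not change the value.
\end{itemize}
Indeed, attach the plug of $f$ to $e$, and attach any plug of the other part away from $e$. Slide one end of $e$ along the boundary of $f$ to the other end, and onto $e$. This leaves a loop around the plug, which is $\tau(z)$. Now apply \eqref{eq:plug} and the unit axiom.

\textsl{Plugs and fingers:} Consider two disjoint choices of a plug and its fingers for one inner face. Insert both, and separate them by a new edge. By ($\#$) we can remove either one. Newly grown fingers which are no longer used retract by a skein relation. So the two choices give the same value. Two arbitrary choices are compared with a third whose fingers are newly grown.

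\textsl{Networks:} After a small isotopy, two networks coincide near the base points and otherwise meet in finitely many points. Their union, with edges added to make it connected to the boundary and to itself, is a common refinement. A refinement is reached by subdividing edges, adding pendant edges, and adding edges across faces. The first two moves preserve the value by the Frobenius and unit axioms. In the third move at least one of the two new faces is inner, so ($\#$) applies.

\textsl{Skein relations:} All fingers can be grown outside the ball in question, and then (V1) applies.
\end{proof}

Let $\zeta_\Sigma\in\End(V_\C(\Sigma^\circ))$ be the value of the cylinder over $\Sigma^\circ$ with one plug in the strip above each gap. The plug is attached to an adjacent vertical $A$-ribbon. When two bordisms are glued, the two faces at each gap merge into one inner face, and this cylinder supplies its plug. Therefore
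\begin{equation}\label{eq:glue}
W(N'\circ N)=W(N')\,\zeta_\Sigma\,W(N)\,.
\end{equation}
Put $\tau_\Sigma:=W(\id_\Sigma)$. Then \eqref{eq:glue} gives $W(N)=\tau_{\Sigma_2}\zeta_{\Sigma_2}W(N)=W(N)\zeta_{\Sigma_1}\tau_{\Sigma_1}$. So we can define
\[
\Z^\C(\Sigma):=\im\tau_\Sigma\,,\qquad\Z^\C(N)(\tau_{\Sigma_1}v):=W(N)v\,.
\]

\begin{proposition}\label{prop:single}
$\Z^\C$ is a local symmetric monoidal functor on strict bordisms. It equals $V_\C$ on unstratified ones. For semisimple $\C$ and $\Delta$-separable labels it is the functor of \cite[Thm.\,5.8]{CRS2}.
\end{proposition}

\begin{proof}
Functoriality follows from \eqref{eq:glue} and locality from Lemma~\ref{lem:W}. The construction is compatible with disjoint unions and their permutations, and does nothing to an unstratified bordism. In the last case $Q=\one$, and $z=\eta$ is a plug because $\mu\circ\Delta=\id$. The plugs are then invisible and $\zeta_\Sigma=\id$. So $\tau_\Sigma$ is the idempotent of \cite[Sect.\,5]{CRS2} for one point on each 1-stratum, and $W(N)$ is the map defined there.
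\end{proof}

\section{Reshetikhin-Turaev TQFT with domain walls}\label{sec:walls}

In this section we divide $\Z^\C$ by the theories of Section~\ref{sec:free} and then remove the dependence on $\C$. Finally we compute the state spaces of spheres.

\medskip

Let $\DD_\C^{\mathrm{ph}}$ be the defect data given by the phases of $\C$, the walls, and the balanced cyclic multi-modules. Ribbons in a phase $(\D,\E,L)$ are coloured by $\D$, and we take $\delta_\D=\delta_\C$.

\begin{construction}
\begin{enumerate}
\item Let $\Sigma$ be a strict $\DD_\C^{\mathrm{ph}}$-decorated surface. In a region of phase $(\D,\E,L)$, replace the label $X$ of the distinguished point by $X\boxtimes Q_\E$, and any other label $X$ by $X\boxtimes\one$. We write $\Z^\C(\Sigma)$ for the state space of the result.
\item Regard each region as a compact surface $R$ with one point labelled $Q_\E$, and set
\[
\Y(\Sigma):=\bigotimes_RV_\E(\widehat R)\,,
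\]
where $(\E,L)$ depends on $R$. This space is non-zero by (V3), since $\mathbb L$, $Q_\E$ and $L$ all map onto $\one$.
\item Let $N\colon\Sigma_1\to\Sigma_2$ be strict. Removing an open regular neighbourhood of the 1- and 2-strata turns each 3-stratum into a compact manifold $U$. Write $\partial U=F\cup R$ with $R=U\cap\partial N$. An \textsl{auxiliary graph} $\Gamma$ consists of an $\E$-coloured graph with a projective edge in each $U$. It ends at the $Q_\E$-labelled points of $R$ and at some legs in $F$.
\item Superpose $\Gamma$ with the $\D$-coloured graphs of $N$, and continue its legs to feet labelled $\iota$ or $\iota'$. This gives a map $\Z^\C(N,\Gamma)\colon\Z^\C(\Sigma_1)\to\Z^\C(\Sigma_2)$.
\item Each $(U,\Gamma)$ gives a class in $K(\partial U,F)$, which $y$ sends to $V_\E(\widehat R)$. The surfaces $\widehat R$ are strict, so they have duals. The tensor product over all $U$ is therefore a map $\Y(N,\Gamma)\colon\Y(\Sigma_1)\to\Y(\Sigma_2)$.
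\end{enumerate}
\end{construction}

The maps $\Y(N,\Gamma)$ respect composition. Indeed, handlebodies glued along caps form handlebodies. Contracting a spanning tree in each turns the glued $L$-graph into the graph of a cut system, and Proposition~\ref{prop:free}(ii) applies. Vertical graphs in cylinders give identities. By (V2) and Proposition~\ref{prop:free}(i), the maps $\Y(N,\Gamma)$ for fixed $N$ span $\Hom(\Y(\Sigma_1),\Y(\Sigma_2))$.

\begin{lemma}\label{lem:factor}
There is a unique linear map
\[
\Psi_N\colon\Hom\big(\Y(\Sigma_1),\Y(\Sigma_2)\big)\longrightarrow\Hom\big(\Z^\C(\Sigma_1),\Z^\C(\Sigma_2)\big)
\]
with $\Psi_N(\Y(N,\Gamma))=\Z^\C(N,\Gamma)$ for all $\Gamma$.
\end{lemma}

\begin{proof}
We vary $\Gamma$ in a single $U$. By Proposition~\ref{prop:free}(i) it suffices to show that $W(N,\Gamma)$ is a linear function of the class of $\Gamma$ in $K(\partial U,F)$.

\textsl{Fixed legs:} Fix the legs $\ell$, and choose networks with an inner face in every 2-stratum. Let $x_1,\dots,x_m\in F$ be the points at which fingers have to leave $U$ to reach the plugs. Consider $\E$-coloured graphs $\Gamma'$ in $U$ with additional $Q_\E$-edges ending at the $x_j$. Let $q\Gamma'$ be the auxiliary graph obtained by capping these edges with $q$. Up to skein relations, every auxiliary graph with legs $\ell$ has this form.

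Since $Q_\C=Q_\D\boxtimes Q_\E$, we can compute $W(N,q\Gamma')$ by superposing these edges with fixed $\D$-coloured fingers. Every component of $\partial U$ then carries a projective point. By (V4),
\[
W(N,q\Gamma')=\Phi\big(V_\E(U,\Gamma')\big)
\]
for a linear map $\Phi$. By (V2), the image of $d$ at $x_j$ is spanned by graphs $\Gamma'$ with a coupon $d$ next to $x_j$. These are killed by $\Phi$, because $W$ respects the skein relation $q\circ d=0$. By right exactness, $\Phi$ factors through $V_\E(\partial U,\ell)$. So $W(N,\Gamma)$ is a linear function of $V_\E(U,\Gamma)$.

\textsl{Changing legs:} Moving or rotating a foot inside a 2-stratum is an isotopy, which we can apply to the network as well. To move a foot across a wedge, choose networks in which it is joined to the 1-stratum by a single edge. The two values are then given by $\lambda_w$ and $\lambda_w'$, which agree. These moves generate all framed braids in $F$. To merge two feet, choose a network in which they are adjacent, and use that $\iota$ and $\iota'$ are multiplicative. Creating a leg has no effect because they are unital.
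\end{proof}

\begin{proposition}\label{prop:divide}
There is a local symmetric monoidal functor $\Zph_\C\colon\Bstr(\DD_\C^{\mathrm{ph}})\to\vect$ with
\begin{equation}\label{eq:divide}
\Z^\C(\Sigma)=\Zph_\C(\Sigma)\otimes\Y(\Sigma)\,,\qquad\Z^\C(N,\Gamma)=\Zph_\C(N)\otimes\Y(N,\Gamma)\,.
\end{equation}
On unstratified bordisms of phase $(\D,\E,L)$ it is $V_\D$. On bordisms with only the phase $(\C,\vect,\one)$ it is $\Z^\C$.
\end{proposition}

\begin{proof}
Both $\Z^\C$ and $\Y$ respect composition and identities. Hence
\begin{equation}\label{eq:Psi}
\Psi_{N'\circ N}(g\circ f)=\Psi_{N'}(g)\circ\Psi_N(f)\,,\qquad\Psi_{\id}(\id)=\id\,.
\end{equation}
So $\Z^\C(\Sigma)$ is a unital module over the matrix algebra $\End\Y(\Sigma)$. We set
\[
\Zph_\C(\Sigma):=\Hom_{\End\Y(\Sigma)}\big(\Y(\Sigma),\Z^\C(\Sigma)\big)\,,
\]
and evaluation gives the first equation of \eqref{eq:divide}.

By \eqref{eq:Psi}, $\Psi_N$ is a bimodule map out of the simple bimodule $\Hom(\Y(\Sigma_1),\Y(\Sigma_2))$. By Schur's lemma it has the form $f\mapsto\Zph_\C(N)\otimes f$ for a unique $\Zph_\C(N)$. Uniqueness transfers functoriality, symmetric monoidality and locality from $\Z^\C$ and $\Y$ to $\Zph_\C$.

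On unstratified bordisms $\Y=V_\E$, and \eqref{eq:divide} is (V4). For the phase $(\C,\vect,\one)$ the theory $\Y$ is trivial.
\end{proof}

Next we enlarge $\C$. Let $L\in\E$ be any Lagrangian algebra. We \textsl{stabilise} labels for $\C$ to labels for $\C\boxtimes\E$ by
\[
(\D,\E',L')\mapsto(\D,\E'\boxtimes\E,L'\boxtimes L)\,,\quad A\mapsto A\boxtimes L\,,\quad(M,\varphi)\mapsto(M\boxtimes L,\varphi\boxtimes\id)\,.
\]
The algebra $A\boxtimes L$ is exact, since exactness can be tested on simple modules, which are Deligne products. The module $L$ is a balanced cyclic multi-module over any number of copies of itself, cf.\ \cite[Ex.\,2.13]{CRS2}.

\begin{lemma}\label{lem:stab}
On stabilised bordisms, $\Zph_{\C\boxtimes\E}$ is monoidally isomorphic to $\Zph_\C$. These isomorphisms can be chosen to commute for different pairs $(\E,L)$.
\end{lemma}

\begin{proof}
Let $\I$ be the restriction of $\Zph_\E$ to bordisms without ribbons which have only the phase $(\vect,\E,L)$, and all of whose 1- and 2-strata are labelled $L$. Use Deligne products of plugs and of auxiliary graphs. Then (V4) factorises both $\Z^{\C\boxtimes\E}$ and $\Y$, and gives a canonical isomorphism
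\[
\Zph_{\C\boxtimes\E}\cong\Zph_\C\otimes\I
\]
on stabilised bordisms. By the uniqueness in (V4) these isomorphisms commute for different $(\E,L)$. It remains to find, once for each $(\E,L)$, a monoidal trivialisation of $\I$.

\textsl{State spaces:} Let $F\subset\Sigma$ be a regular neighbourhood of the 0- and 1-strata. We can compute $\tau_\Sigma$ from a horizontal $L$-coloured copy of these strata in $\Sigma\times[0,1]$, together with vertical edges. Arbitrary legs in $F$ can be joined to this horizontal graph from below, compatibly with the relations of $K(\Sigma,F)$. So $\tau_\Sigma$ factors through $K(\Sigma,F)\cong\Y(\Sigma)$. By \eqref{eq:divide}, $\dim\I(\Sigma)\leqslant1$.

\textsl{Closed bordisms:} Let $N$ be closed, with networks that have $s$ faces in total. Let $N^h$ arise by removing a disc from each face and labelling the new boundary circles by $L$. We obtain networks for $N^h$ by joining each new circle to the old network by one edge. The circle carries the regular module, so it can be treated as a loop of the network. The argument for ($\#$) removes this loop together with the adjacent plug.

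What remains is the $L$-graph formed by the old networks and 1-strata. It is a spine of the regular neighbourhood $H$ of the 1- and 2-strata of $N^h$, and $H$ is a union of handlebodies. We may use $H$ to compute $\Y$. Therefore $\Z^\E(N^h,\Gamma)=\Y(N^h,\Gamma)$ for all $\Gamma$, which means $\I(N^h)=1$.

A ball with an equatorial disc gives a non-zero vector under $\I$. Indeed, with two fingers as auxiliary graph, $\Z^\E$ sends it to $\eta\circ(q\otimes q)\neq0$. The ball with a holed disc is thus a multiple $t$ of this vector, and $t^s\,\I(N)=\I(N^h)=1$. Refining a network raises $s$ by one, so $t=1$. Hence $\I(N)=1$ for every closed $N$.

\textsl{Trivialisation:} Since $\I(\Sigma\times S^1)=1$, all state spaces are lines. Two bordisms with the same source and target have the same non-zero value, as one sees by closing both with the reverse of one of them. Consider pairs $(\Sigma,v)$ with $0\neq v\in\I(\Sigma)$, modulo $(\Sigma_1,v)\sim(\Sigma_2,\I(N)v)$. They form an abelian group under disjoint union. It is an extension by $\Bbbk^\times$ of the group of bordism classes of decorated surfaces. As $\Bbbk^\times$ is divisible, the extension splits. A splitting is a monoidal trivialisation of $\I$.
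\end{proof}

We can now define the defect data of Theorem~\ref{thm:intro}. Call $\D,\D'\in\mathfrak M$ \textsl{adjacent} if $\D\boxtimes\D'^{\,\rev}$ contains a Lagrangian algebra. Fix a class of the equivalence relation generated by adjacency. Choose a member $\D_0$ and a square root $\delta_{\D_0}$. For a finite subset $J$ of the class, set
\[
\C_J:=\D_0\boxtimes\mathop{\boxtimes}_{\D\in J}\big(\D^\rev\boxtimes\D\big)\,,\qquad\delta_{\C_J}:=\delta_{\D_0}\,.
\]
Stabilisation by the algebras $L_\D$ of Example~\ref{ex:lag} makes the $\DD^{\mathrm{ph}}_{\C_J}$ a directed system.

For each $\D$ in the class choose a chain $\D_0,\D_1,\dots,\D_m=\D$ of distinct, consecutively adjacent members. Regrouping the factors gives
\[
\C_{\{\D_1,\dots,\D_m\}}\simeq\D\boxtimes\big((\D_0\boxtimes\D_1^\rev)\boxtimes\dots\boxtimes(\D_{m-1}\boxtimes\D_m^\rev)\big)\,.
\]
By Example~\ref{ex:lag}(ii) this exhibits $\D$ as a phase. In the colimit of the $\DD^{\mathrm{ph}}_{\C_J}$ we keep this one phase for each $\D$, together with all walls and line labels among the phases kept. Let $\DD$ be the union of the resulting defect data over all classes.

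\begin{theorem}\label{thm:main}
The functors $\Zph_{\C_J}$ induce a local symmetric monoidal functor $\Z\colon\Badm(\DD)\to\vect$. It has properties (i) and (ii) of Theorem~\ref{thm:intro}.
\end{theorem}

\begin{proof}
A surface or bordism has finitely many strata. So within one class its labels come from some $\C_J$. By Lemma~\ref{lem:stab} the functors $\Zph_{\C_J}$ form a directed system of monoidal isomorphisms. We take its colimit, and then the tensor product over the classes. This is a local symmetric monoidal functor on $\Bstr(\DD)$, which we extend by Lemma~\ref{lem:extend}.

On strict unstratified bordisms, property (i) is part of Proposition~\ref{prop:divide}. By right exactness, $V_\D(q)$ identifies the quotient \eqref{eq:coker} with $V_\D(\Sigma)$. This identification is natural by locality, so (i) holds for all admissible bordisms.

Let $(\D,\E,L)$ be the phase chosen for $\D$. Stabilisation by $L$ turns the labels of Section~\ref{sec:single} for $\D$ into labels of $\DD$. On these, $\Z$ restricts to $\Z^\D$ by Lemma~\ref{lem:stab} and Proposition~\ref{prop:divide}. Now (ii) follows from Proposition~\ref{prop:single}.
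\end{proof}

\medskip

\noindent
\textbf{\textsl{Spheres around walls}: }
Let $(\D,\E,L)$ and $(\D',\E',L')$ be two of the chosen phases, realised in a common $\C=\C_J$. Let $\Lambda\in\D\boxtimes\D'^{\,\rev}$ be Lagrangian. Then $\Lambda\boxtimes L\boxtimes L'$ is Lagrangian in $\C\boxtimes\C^\rev$, and Lemma~\ref{lem:centre} provides an algebra $A$. The restrictions of $\pi$ to $L$ and $L'$ make $A$ a wall. Let $S_A(X,Y)$ be the sphere described in Theorem~\ref{thm:intro}(iii).

\begin{lemma}\label{lem:wallsphere}
We have $\Z(S_A(X,Y))\cong\Hom(X\boxtimes Y,\Lambda)$. The bordism given by a ball with two smaller balls on its equatorial disc removed induces the product of $\Lambda$.
\end{lemma}

\begin{proof}
Write $S=S_A(X,Y)$. By (V3), $V_\C(S^\circ)=\Hom((X\boxtimes Q_\E)\otimes(Y\boxtimes Q_{\E'}),A)$. A network for the cylinder consists of one vertical edge and one horizontal circle, so $\tau_S$ is the map $\tau$ of Lemma~\ref{lem:plug}. By Lemmas~\ref{lem:plug} and~\ref{lem:centre},
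\[
\Z^\C(S)\cong\Hom(X\boxtimes Y,\Lambda)\otimes\Hom(Q_\E,L)\otimes\Hom(Q_{\E'},L')\,.
\]
The last two factors are $\Y(S)$. An auxiliary graph in the front part of the cylinder reduces to a morphism $\gamma\colon Q_\E\to Q_\E\otimes L$. In both $\Z^\C(S)$ and $\Y(S)$ it acts only on $u\in\Hom(Q_\E,L)$, by $u\mapsto\mu\circ(u\otimes1_L)\circ\gamma$. The same holds at the back. So this is the factorisation \eqref{eq:divide}.

Under $\Z^\C$, a central morphism is the value of a ball whose equatorial disc carries it as a foot. A disc with two feet has a tree as network, without inner faces. So the bordism in question multiplies central morphisms, which is the product of $\Lambda\boxtimes L\boxtimes L'$. On each side take as auxiliary graph a coupon $\gamma\colon Q\to Q\otimes Q$ with $(q\otimes q)\circ\gamma=q$. It contributes the non-zero map $u_1\otimes u_2\mapsto\mu\circ(u_1\otimes u_2)\circ\gamma$ to both $\Z^\C$ and $\Y$. The remaining factor is the product of $\Lambda$.
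\end{proof}

\medskip

\noindent
\textbf{\textsl{Spheres around lines}: }
Let $M,M'$ be line labels for the same list of $n$ walls, realised in some $\C=\C_J$. Let $S$ be the sphere with two poles joined by $n$ meridians labelled by these walls. The line $M$ enters at one pole and $M'$ leaves at the other. A projective object $X_i\in\D_i$ enters in the $i$-th region, which has phase $(\D_i,\E_i,L_i)$. The following lemma extends \cite[Lem.\,5.10]{CRS2}.

\begin{lemma}\label{lem:linesphere}
$\Z(S)$ is isomorphic to the space of multi-module maps
\[
X_1\triangleright_1\cdots X_n\triangleright_nM\longrightarrow M'\,.
\]
\end{lemma}

\begin{proof}
Put $P_i=X_i\boxtimes Q_{\E_i}$. To a multi-module map $g\colon P_1\triangleright_1\cdots P_n\triangleright_nM\to M'$ assign the vector in $V_\C(S^\circ)$ given by a ball with coupon $g$, in which each base point is joined to $M'$ by one edge. Applying counits at the base points recovers $g$, so the assignment is injective. Ends of $A_i$-ribbons slide across $g$, so ($\#$) shows that this vector is fixed by $\tau_S\zeta_S$. It therefore lies in $\im\tau_S$.

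Conversely, compute $\tau_S$ with one vertical and one horizontal edge in each sheet, and slide the outgoing edges onto $M'$. The rest of the diagram is a multi-module map, because any action on $M$ slides along the horizontal edge to $M'$. Thus $\Z^\C(S)$ is the space of all such $g$.

Now let $M_1,M_2$ be balanced at a wedge $w$ of phase $(\D,\E,L)$. The left exact functor $Y\mapsto\Hom(Y\triangleright_wM_1,M_2)$ on $\E^{\mathrm{op}}$ is represented by an object $B$, on which $L$ acts through $\lambda_w$. The double braiding moves the end of the $L$-ribbon once around $Y$. On the way it crosses the coupon in one sheet, then $M_1$, then the coupon in the other sheet, and then $M_2$. None of these steps changes the value. So $B$ is local, and hence a sum of $\dim\Hom(\one,B)$ copies of $L$. Therefore
\[
\Hom(Q_\E\triangleright_wM_1,M_2)\cong\Hom(M_1,M_2)\otimes\Hom(Q_\E,L)\,.
\]
Each $X_i$ is transparent to $L_i$, so inserting it preserves balance. Applying the last formula at every wedge splits off $\bigotimes_i\Hom(Q_{\E_i},L_i)\cong\Y(S)$. The claim follows by comparing dimensions in \eqref{eq:divide}.
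\end{proof}

Take for $M=M'$ the non-zero line label of Lemma~\ref{lem:lines}, and $X_i=Q_{\D_i}$. Then $q^{\otimes n}\otimes1_M$ is a non-zero multi-module map. So $\Z(S)\neq0$, and the cylinder over $S$, which contains the line $M$, has non-zero value. This completes the proof of Theorem~\ref{thm:intro}.

\end{document}
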